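# A short proof of Barron's description of the moduli space of $N=2$ super-Riemann spheres with tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barron parametrized the moduli space of $N=2$ super-Riemann spheres with tubes by the positions of the punctures and the coefficients of Neveu–Schwarz vector fields. We give a short, self-contained proof, including the one-tube case. It rests on two facts: superconformal maps are the maps preserving two subalgebras, and inversion reverses weights. The superprojective group is never computed. We also show that a convergence claim used in the original labelling of the outgoing tube is false, although the theorem survives.

## 1. Previous work and what is new

The theorem below is the main result of Barron [B1, Theorems 8.1 and 8.2]. It extends results of Huang [Hu] for ordinary spheres and of Barron [B0] for $N=1$. The proof in [B1], the only one I know, has three parts.

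* It solves the superconformal equations in components and inverts an infinite triangular system. A commutator calculation shows that exponentials are superconformal.
* It uses explicit formulas for all automorphisms of the sphere to prove that normal forms are unique.
* It carries out a second normalization for spheres with one tube.

Related work treats individual ingredients. Heluani [He], following [FB], describes groups of formal coordinate changes and their Lie algebras. Barron classifies the genus-zero $N=2$ surfaces [B3] and determines their automorphism groups [B2].

What is new here is the proof, which replaces the three parts as follows.

* Superconformality becomes invariance of two linear subspaces, and this passes at once through $\exp$ and $\log$.
* One Laurent expansion (Lemma 4) gives all the rigidity needed. No classification of automorphisms is used.
* The same expansion attaches a *centre* to the outgoing tube. For one tube the centre stands in for the last puncture, so one argument covers all cases.

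The counterexample in Section 5 also appears to be new. It is not part of the proof.

The tools themselves are classical. Chiral coordinates appear in [DRS], and describing superconformal maps by preservation of chirality is familiar in physics (see [Os]). The logarithm of a unipotent automorphism is standard. The centre imitates the conformal centre $b_0$ of a univalent function $z+b_0+b_1/z+\cdots$.

No result of the papers above is used. From superanalysis we need only Taylor and Laurent expansion, the chain rule, and the inverse function theorem: a superanalytic map with invertible Jacobian at a point has a local superanalytic inverse (see [Ro]).

## 2. The theorem

Let $\Lambda=\Lambda^0\oplus\Lambda^1$ be the complex Grassmann algebra on countably many generators, and let $U$ be the group of units of $\Lambda^0$. The *body* of an element is its scalar term. Give $\mathbb A=\Lambda^0\times\Lambda^1\times\Lambda^1$ the coordinates $(z,\theta^+,\theta^-)$. Its open sets are the preimages of open subsets of $\mathbb C$ under the body of $z$.

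A *superanalytic* function is a polynomial in $\theta^\pm$ whose coefficients are $\Lambda$-valued, componentwise holomorphic functions of $z$, extended from the body by Taylor's formula. A power series is *convergent* if it sums to such a function near $0$.

Put $D^\pm=\partial_{\theta^\pm}+\theta^\mp\partial_z$. A map $H=(\tilde z,\tilde\theta^+,\tilde\theta^-)$, with $\tilde z$ even and $\tilde\theta^\pm$ odd, is *superconformal* if
$$D^\pm\tilde\theta^\mp=0,\qquad D^\pm\tilde z=\tilde\theta^\mp D^\pm\tilde\theta^\pm. \tag{1}$$
By the chain rule this says $D^\pm(f\circ H)=(D^\pm\tilde\theta^\pm)\cdot\big((D^\pm f)\circ H\big)$ for all $f$. Hence composites are superconformal. If $H$ is invertible, then the $D^\pm\tilde\theta^\pm$ are units and $H^{-1}$ is superconformal.

The basic examples are *translations*, *dilations* and the *inversion*:
$$
\begin{aligned}
s_q&=(z-q^0-\theta^+q^--\theta^-q^+,\ \theta^+-q^+,\ \theta^--q^-), && q=(q^0,q^+,q^-)\in\mathbb A,\\
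d_\lambda&=(\lambda^+\lambda^-z,\ \lambda^+\theta^+,\ \lambda^-\theta^-), && \lambda=(\lambda^+,\lambda^-)\in U^2,\\
I&=(1/z,\ i\theta^+/z,\ i\theta^-/z).
\end{aligned}
$$

The *super-Riemann sphere* $S$ consists of two copies of $\mathbb A$, with coordinates $Z=(z,\theta^\pm)$ and $W=(w,\rho^\pm)$, glued by $W=I(Z)$. (The second chart in [B1] differs by the sign of $\rho^\pm$.) We identify the $Z$-chart with $\mathbb A$ and write $\infty$ for the point $W=0$.

A *sphere with $1+n$ tubes* consists of points $p_0,\dots,p_n\in S$ with distinct bodies, together with germs of superconformal charts $\Omega_k$ vanishing at $p_k$. A superconformal automorphism $F$ of $S$ acts by $(p_k,\Omega_k)\mapsto(F(p_k),\Omega_k\circ F^{-1})$. The *moduli space* $\mathcal M(n)$ is the set of orbits.

For $j\ge1$ let
$$
\begin{aligned}
-L_j&=z^{j+1}\partial_z+\tfrac{j+1}{2}z^j(\theta^+\partial_{\theta^+}+\theta^-\partial_{\theta^-}),\\
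-J_j&=z^j(\theta^+\partial_{\theta^+}-\theta^-\partial_{\theta^-}),\\
-G^\pm_{j-1/2}&=z^j(\partial_{\theta^\pm}-\theta^\mp\partial_z)\pm jz^{j-1}\theta^+\theta^-\partial_{\theta^\pm}.
\end{aligned}
$$
For a sequence $a=(A_j^+,A_j^-,M^+_{j-1/2},M^-_{j-1/2})_{j\ge1}$, with the $A$'s in $\Lambda^0$ and the $M$'s in $\Lambda^1$, put
$$X_a=-\sum_{j\ge1}\big(A_j^+L_j+A_j^-J_j+M^+_{j-1/2}G^+_{j-1/2}+M^-_{j-1/2}G^-_{j-1/2}\big),$$
$$E(a)=(e^{X_a}z,\ e^{X_a}\theta^+,\ e^{X_a}\theta^-).$$
Let $\mathcal H$ be the set of $a$ for which $E(a)$ converges. Let $C_{n-1}$ be the set of $(p_1,\dots,p_{n-1})\in\mathbb A^{n-1}$ with distinct nonzero bodies.

**Theorem (Barron).** *There are bijections*
$$C_{n-1}\times\mathcal H\times\big(U^2/\langle\pm1\rangle\times\mathcal H\big)^n\longrightarrow\mathcal M(n)\qquad(n\ge1),$$
$$\{a\in\mathcal H: A_1^+=M^+_{1/2}=M^-_{1/2}=0\}\longrightarrow\mathcal M(0).$$
*The first sends $\big(p_1,\dots,p_{n-1};\,a_0;\,(u_k,v_k,a_k)_{k=1}^n\big)$ to the orbit of the sphere with $p_0=\infty$, $p_n=0$ and*
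$$\Omega_0=E(a_0)\circ W,\qquad \Omega_k=d_{(u_kv_k,\;u_k/v_k)}\circ E(a_k)\circ s_{p_k}\quad(1\le k\le n).$$
*The second sends $a$ to the orbit of $(\infty,\,E(a)\circ W)$.*

## 3. Local coordinates

Let $\mathcal O=\Lambda[[z]][\theta^+,\theta^-]$. Give $z$ weight $1$, $\theta^\pm$ weight $\frac12$, and $\Lambda$ weight $0$. A $\Lambda$-linear operator is *raising* if, for every $r$, it sends series with all weights $\ge r$ to series with all weights $>r$. Any power series in a raising operator is well defined, since each weight receives finitely many contributions. A raising derivation is determined by its values on $z,\theta^\pm$.

Put $z^\pm=z\pm\theta^+\theta^-$. In the coordinates $(z^\pm,\theta^+,\theta^-)$ the operator $D^\mp$ is $\partial_{\theta^\mp}$. Also $D^+D^-+D^-D^+=2\partial_z$. Therefore
$$\mathcal O^\pm:=\ker D^\mp=\Lambda[[z^\pm]][\theta^\pm],\qquad \mathcal O^+\cap\mathcal O^-=\Lambda. \tag{2}$$

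**Lemma 1.** *A formal map $H$ with $H(0)=0$ is superconformal if and only if the substitution $H^*:f\mapsto f\circ H$ preserves $\mathcal O^+$ and $\mathcal O^-$. In that case, for some $\lambda^\pm\in\Lambda^0$,*
$$\tilde\theta^\pm=\lambda^\pm\theta^\pm+(\text{weights}>\tfrac12),\qquad \tilde z=\lambda^+\lambda^-z+(\text{weights}>1).$$

*Proof.* The first equations in (1) say $H^*\theta^\pm\in\mathcal O^\pm$. Given these,
$$D^\mp(H^*z^\pm)=D^\mp\tilde z-\tilde\theta^\pm D^\mp\tilde\theta^\mp,$$
so the second equations say $H^*z^\pm\in\mathcal O^\pm$. This proves the equivalence and gives the form of $\tilde\theta^\pm$.

By (1), both series $D^\pm(\tilde z-\lambda^+\lambda^-z)$ then have only weights $>\frac12$. The $D^\pm$ are homogeneous of weight $-\frac12$, so both kill the part of $\tilde z-\lambda^+\lambda^-z$ of weight $\le1$. By (2) that part is constant, hence zero. ∎

Call such a superconformal $H$ *unipotent* if $\lambda^+=\lambda^-=1$, or equivalently if $H^*-1$ is raising. The pair $\lambda$ is multiplicative under composition.

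**Lemma 2.** *The map $a\mapsto X_a$ is a bijection onto the set of even raising derivations of $\mathcal O$ that preserve $\mathcal O^+$ and $\mathcal O^-$.*

*Proof.* Each $X_a$ is an even raising derivation. Since $(z^\pm)^j=z^j\pm jz^{j-1}\theta^+\theta^-$, the definitions give
$$
\begin{aligned}
X_a\theta^\pm&=\sum_{j\ge1}\Big(M^\pm_{j-1/2}+\big(\tfrac{j+1}2A_j^+\pm A_j^-\big)\theta^\pm\Big)(z^\pm)^j,\\
X_az^\pm&=\sum_{j\ge1}\big(A_j^+z^\pm-2M^\mp_{j-1/2}\theta^\pm\big)(z^\pm)^j.
\end{aligned}\tag{3}
$$
So $X_a$ preserves $\mathcal O^\pm$.

Now let $X$ be any derivation as in the statement. Then $X\theta^\pm$ is an odd element of $\mathcal O^\pm$ with weights $>\frac12$. By the first line of (3), there is exactly one $a$ for which $Y=X-X_a$ kills $\theta^+$ and $\theta^-$. For this $a$,
$$Yz=Yz^+=Yz^-\in\mathcal O^+\cap\mathcal O^-=\Lambda.$$
As $Y$ is raising, $Yz=0$. So $Y=0$. ∎

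**Proposition 3.** *$E$ is a bijection from $\mathcal H$ onto the set of unipotent germs. The invertible superconformal germs fixing $0$ are exactly the maps $d_{(uv,\,u/v)}\circ E(a)$, with unique $(u,v)\in U^2/\langle\pm1\rangle$ and $a\in\mathcal H$.*

*Proof.* The series $\exp$ and $\log$ are inverse bijections between even raising operators $X$ and even operators $\varphi$ with $\varphi-1$ raising. Each of $X,\varphi$ is a power series in the other, so one preserves $\mathcal O^\pm$ exactly when the other does.

If $X$ is a derivation, then $e^X$ is multiplicative by Leibniz's rule, so it is a substitution. Conversely, suppose $e^X$ is multiplicative. Each coefficient of $e^{tX}(fg)-(e^{tX}f)(e^{tX}g)$ is a polynomial in $t$ that vanishes on $\mathbb N$, hence is zero. The term linear in $t$ says that $X$ is a derivation.

By Lemmas 1 and 2, $E$ is therefore a bijection from all sequences onto all formal unipotent maps. By definition, $\mathcal H$ corresponds to the convergent ones. These are invertible germs, by the inverse function theorem.

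By Lemma 1, an invertible superconformal germ fixing $0$ is uniquely $d_\lambda\circ H$ with $H$ unipotent. Finally, $(uv,u/v)=\lambda$ means $u^2=\lambda^+\lambda^-$ and $v=\lambda^+/u$. A square root $u$ exists by the binomial series. It is unique up to sign: if $(u-u')(u+u')=0$, then one factor has nonzero body and so is a unit. ∎

## 4. Proof of the theorem

### Elementary automorphisms

The maps
$$(z+c+\theta^+\alpha+\theta^-\beta,\ \ \theta^++\mu^+,\ \ \theta^-+\mu^-),\qquad c\in\Lambda^0,\quad \alpha,\beta,\mu^\pm\in\Lambda^1, \tag{4}$$
form a group of bijections of $\mathbb A$. Such a map satisfies (1) exactly when $\alpha=\mu^-$ and $\beta=\mu^+$, that is, when it is a translation. So the translations form a group, and $s_q$ is the unique translation sending $q$ to $0$.

In the $W$-chart, $s_q$ reads
$$\Big(\frac w\Delta,\ \frac{\rho^+-iq^+w}\Delta,\ \frac{\rho^--iq^-w}\Delta\Big),\qquad \Delta=1-q^0w+i\rho^+q^-+i\rho^-q^+.$$
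Thus translations extend to automorphisms of $S$ that fix $\infty$ and are unipotent in the $W$-chart.

The dilation $d_\lambda$ also extends, and in the $W$-chart it reads $d_{(1/\lambda^-,\,1/\lambda^+)}$. Since $I\circ I=d_{(-1,-1)}$, the inversion extends to an automorphism that exchanges the two charts and their origins.

### The expansion at infinity

**Lemma 4.** *Let $H$ be a unipotent germ. For large $z$, write the Laurent expansion of $I^{-1}\circ H\circ I$ as $P_H+R_H$, where $R_H$ collects the terms with negative powers of $z$. Then $P_H$ has the form (4).*

*Proof.* Write $H(w,\rho^\pm)=(\tilde w,\tilde\rho^\pm)$, so that $I^{-1}\circ H=(1/\tilde w,\,-i\tilde\rho^\pm/\tilde w)$. Every monomial of weight $>1$ is divisible by $w$. Hence $\tilde w=w(1+h)$, where $h$ has only positive weights, and
$$\frac1{\tilde w}=\frac1w+(\text{weights}>-1),\qquad \frac{-i\tilde\rho^\pm}{\tilde w}=\frac{-i\rho^\pm}w+(\text{weights}>-\tfrac12).$$
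The substitution $w=1/z$, $\rho^\pm=i\theta^\pm/z$ reverses the sign of every weight. The components therefore become
$$z+(\text{weights}<1),\qquad \theta^\pm+(\text{weights}<\tfrac12).$$
The only monomials of weight $<1$ without a negative power of $z$ are $1,\theta^+,\theta^-$, and only the first has weight $<\frac12$. ∎

**Corollary 5.** *An automorphism $F$ of $S$ that fixes $\infty$ and is unipotent in the $W$-chart is a translation.*

*Proof.* $F$ induces a bijection of the body sphere fixing $\infty$, so it maps the $Z$-chart to itself. Its components there are entire in $z$. For large $z$ we have $F=I^{-1}\circ H\circ I$ with $H$ unipotent. Uniqueness of Laurent expansions gives $R_H=0$. So $F$ is a superconformal map of the form (4). ∎

### Normalization

Call a sphere with tubes *normalized* if $p_0=\infty$ and $\Omega_0=H\circ W$ with $H$ unipotent.

Every orbit contains a normalized sphere. Indeed, translations and the inversion move $p_0$ to $\infty$, and a dilation then makes $\lambda^\pm=1$. By Corollary 5, an automorphism between two normalized spheres is a translation. Conversely, translations preserve normalization. Hence
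$$\mathcal M(n)=\{\text{normalized spheres with }1+n\text{ tubes}\}\,/\,\text{translations}. \tag{5}$$

Define the *centre* of a normalized sphere to be the point $P_H^{-1}(0)\in\mathbb A$. A translation $s$ replaces $I^{-1}\circ\Omega_0=P_H+R_H$ by $P_H\circ s^{-1}+R_H\circ s^{-1}$. The second summand still contains only negative powers of $z$, because the expansion of $(z+c+\theta^+\alpha+\theta^-\beta)^{-1}$ does. So $P_H$ is replaced by $P_H\circ s^{-1}$, and the centre moves by $s$.

Let $b=p_n$ if $n\ge1$, and let $b$ be the centre if $n=0$. Exactly one translation sends $b$ to $0$. By (5), **every orbit contains exactly one normalized sphere with $b=0$.** It remains to list these spheres.

*Case $n\ge1$.* The free data are:

* a point $(p_1,\dots,p_{n-1})$ of $C_{n-1}$;
* a unipotent germ $H$;
* the $n$ invertible superconformal germs $\Omega_k\circ s_{p_k}^{-1}$, each fixing $0$.

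Proposition 3 turns these into the parameters of the theorem.

*Case $n=0$.* The only datum is $H=E(a)$ with $a\in\mathcal H$, subject to $P_H(0)=0$. This condition says that $1/\tilde w$ and $\tilde\rho^\pm/\tilde w$ have zero constant term at $\rho^+=\rho^-=0$. There, by (3),
$$\tilde w=w+O(w^2),\qquad \tilde\rho^\pm=M^\pm_{1/2}\,w+O(w^2).$$
So $\tilde\rho^\pm/\tilde w$ has constant term $M^\pm_{1/2}$. If both of these vanish, then $X_a$ raises weights by at least $1$, and (3) gives $\tilde w=w+A_1^+w^2+O(w^3)$. Then $1/\tilde w$ has constant term $-A_1^+$. The condition is therefore $A_1^+=M^+_{1/2}=M^-_{1/2}=0$. ∎

## 5. A correction to the labelling at infinity

In [B1, §8] the outgoing coordinate is written $E(\sigma a)\circ I$, where
$$\sigma(A^+,A^-,M^+,M^-)=(A^+,-A^-,-iM^+,-iM^-).$$
This relabelling is bijective and preserves the condition $A_1^+=M^\pm_{1/2}=0$. So our proof also gives the theorem in those labels, with the outgoing parameter ranging over $\sigma^{-1}\mathcal H$.

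Just before Theorem 8.1, [B1] asserts that $\sigma^{-1}\mathcal H=\mathcal H$. This is false, which is why our statement omits $\sigma$. The example uses the Borel transform, as in Écalle's treatment of divergent iterative logarithms.

**Proposition 6.** *There is $a\in\mathcal H$ with $\sigma a\notin\mathcal H$.*

*Proof.* Let $\zeta$ be a generator of $\Lambda$, let $c=\pm1$, and let $m=\sum m_jx^j\in x^3\mathbb C[[x]]$. Let $a(c,m)$ have entries $A_1^+=1$, $A_1^-=c$ and $M^+_{j-1/2}=\zeta m_j$, with all other entries zero. With $x=z^+$ and $X=X_{a(c,m)}$, formula (3) gives
$$Xx=x^2,\qquad X(x^{-1-c}\theta^+)=\zeta x^{-1-c}m,\qquad X(x^{c-1}\theta^-)=0.$$
Put $\delta=x^2\,d/dx$ and $T=\sum_{k\ge0}\delta^k/(k+1)!$. Then
$$e^Xx=\frac x{1-x},\qquad e^X\theta^+=\frac{\theta^++\zeta x^{1+c}\,T(x^{-1-c}m)}{(1-x)^{1+c}},\qquad e^X\theta^-=\frac{\theta^-}{(1-x)^{1-c}}.$$
So $a(c,m)\in\mathcal H$ if and only if $T(x^{-1-c}m)$ converges.

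The Borel transform $B:x^{k+1}\mapsto\xi^k/k!$ sends convergent series to entire functions. It turns $\delta$ into multiplication by $\xi$, and hence $T$ into multiplication by $(e^\xi-1)/\xi$. On $x^2\mathbb C[[x]]$ it turns division by $x$ into $d/d\xi$.

Choose $m$ with $Bm=\xi^3/(e^\xi-1)$. Then $Tm=2x^3$, so $a(-1,m)\in\mathcal H$. On the other hand,
$$B\,T(x^{-2}m)=\frac{e^\xi-1}{\xi}\,\Big(\frac{\xi^3}{e^\xi-1}\Big)''$$
has a double pole at $2\pi i$. Hence $\sigma a(-1,m)=a(1,-im)\notin\mathcal H$. ∎
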